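# MONTE CARLO FILTERS IN HIGH DIMENSIONS: STABLE POLYNOMIALS AND DIMENSION-FREE FORGETTING

Claude

*Autonomous unpublished manuscript*

Under a two-sided mixing condition, the sample size of a particle filter need not grow with time, but it typically grows exponentially with the dimension. We show that, for models which preserve real stability of generating functions, mixing is needed only between states that differ by one individual. The filter then forgets at a rate which does not depend on the dimension. This leads to Monte Carlo filters whose cost per step is polynomial in the dimension and whose total variation error is small uniformly in time. The results cover open populations with arbitrary migration and noisy exclusion processes on arbitrary graphs, without locality or weak interaction. On lattices the cost is almost linear, and arbitrary weak local reactions may be added.

## 1. State space models with many sites.

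We consider hidden Markov models whose state records the numbers of individuals at $d$ sites.

*States*: $(X_t)$ is a Markov chain on $\mathbb N^d$ or $\{0,1\}^d$, with known initial value $x_0$ and transition matrices $a_t$.

*Observations*: Given the states, the variables $Y_{t,i}$ are independent, and the likelihood of $Y_{t,i}$ is a function $b_{t,i}$ of the count $X_t(i)$.

The observed values are fixed and suppressed in the notation. They need not have been generated by the model.

Such models describe animal counts, compartment systems, networks of infinite-server queues and aggregated mobility data. Exact computation with generating functions is possible for a single site [26]. For many sites, the usual methods rest on large-population or variational approximations [22, 25], or on Gibbs sampling [21].

Künsch [15] proves that the sample size of a particle filter can be chosen independently of time and of the likelihoods if, besides regularity conditions,

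$$c\,\nu_t(x')\le a_t(x,x')\le C\,\nu_t(x')\qquad\text{for all }x,x' \tag{1}$$

with some densities $\nu_t$; see also [11, 16]. The filter then forgets its initial value like $(1-c/C)^t$. In high dimensions there are two obstacles. The ratio $c/C$ is exponentially small in $d$ even for independent sites, and the weights of a single update collapse unless the sample is exponentially large [2]. Rebeschini and van Handel [20] overcome both for local marginals, when the sites are updated independently and depend weakly on a few neighbors. We give a different mechanism, which controls the whole filter distribution and allows strong and nonlocal dependence.

Section 2 describes the models. They preserve the strong Rayleigh property, a form of negative dependence, as was discovered for the unobserved dynamics in [5, 17].

Section 3 treats a finite horizon. Theorem 1 gives polynomial algorithms for smoothing and for the likelihood, with no mixing condition. We reduce these problems to a static one which was recently solved by OpenAI [18] for matroids and by Chen and Liu [7] for more general weights. The reduction is ours, but the sampler of Section 3.1 is not. We include its proof in the form that we need.

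Section 4 contains the main results. Theorem 2 replaces (1) by a comparison of $x$ with $x+e_i$, where $e_i$ is a unit vector, and gives forgetting with the constants of a single site. Theorem 3 deduces time-uniform filters of polynomial cost. Theorem 4, which does not use Section 3, gives the cost $O(d\log^2(d/\varepsilon))$ for accuracy $\varepsilon$ on lattices, also for perturbed dynamics. Zero-free regions have been used before to bound correlations, for instance in [8]. Our argument uses interlacing and a coupling instead, and in the binary case its constants depend neither on the graph nor on the likelihoods.

The polynomials and constants in our cost bounds are large, and we make no claim about practical efficiency. Some restriction on the model is unavoidable, as Section 3.3 shows.

## 2. Stable models.

We scale the likelihoods so that $0\le b_{t,i}\le1$, and put

$$b_t(x)=\prod_i b_{t,i}(x_i),\qquad Q_t(x,x')=a_t(x,x')b_t(x').$$

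Let $f_t^{s,x}$ be the normalized row $x$ of $Q_{s+1}\cdots Q_t$. The filter is $f_{t|t}=f_t^{0,x_0}$, and

$$f_{t|t}=\sum_x \mathbf P[X_s=x\mid y_{1:t}]\,f_t^{s,x}. \tag{2}$$

We write $|x|=\sum_i x_i$ and $F\psi=\sum_xF(x)\psi(x)$. The total variation distance $\|f-f'\|$ is half the $L_1$-distance. Cost means the number of arithmetic operations, random numbers and evaluations of model probabilities.

2.1. *Stable polynomials.* A real polynomial is *stable* if it is identically zero or has no zero with all variables in the open upper half-plane. It is *multiaffine* if it has degree at most one in each variable. We use the following known facts.

**(S1)** Stability is preserved by products, limits of bounded degree, derivatives in nonnegative directions, and setting a variable equal to a real number. It is preserved by a real Möbius substitution with positive determinant, after clearing denominators. For multiaffine polynomials it is preserved if every monomial $z^x$ is replaced by $z^{1-x}$. See [24].

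**(S2)** A linear map on the polynomials of degree at most $m$ in each $z_i$ preserves stability if its image of $\prod_i(z_i+w_i)^m$ is stable in $(z,w)$. This remains true in the presence of further variables [4].

**(S3)** If the degree in $z$ is at most $m$, stability is preserved by *polarization*. This replaces $z^k$ by the $k$th elementary symmetric polynomial in $m$ new variables, divided by $\binom mk$ [4].

**(S4)** Call $b:\mathbb N\to[0,\infty)$ a *multiplier sequence* if $\sum_k\binom mk b(k)z^k$ is stable for all $m$. Multiplying the coefficient of $z_i^k$ by $b(k)$ then preserves stability, and products of multiplier sequences are multiplier sequences. Examples are $q^{k^2}$ with $0<q\le1$, and every $b$ for which $\sum_k b(k)z^k/k!$ equals $e^{rz}$, $r\ge0$, times a stable polynomial with nonnegative coefficients [4, 10].

**(S5)** For a multiaffine stable polynomial with nonnegative coefficients, the symmetric matrix of the coefficients of $z_pz_q$, with zero diagonal, has at most one positive eigenvalue [5, 9]. The polynomial $A+Bz+Cw+Dzw$ is stable iff $AD\le BC$.

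**(S6)** Let $F(z)+uG(z)$ be multiaffine and stable with nonnegative coefficients, and let $F,G\ne0$. Then there is a coupling of $X$ and $X'$, with laws proportional to the coefficients of $F$ and $G$, such that $X-X'$ is zero or a unit vector. This is the stochastic covering property [19].

By (S4),

$$j_m(k)=m(m-1)\cdots(m-k+1)/m^k$$

is a multiplier sequence. It vanishes for $k>m$, and $0\le 1-j_m(k)\le k^2/(2m)$. We call an array $F$ on $\mathbb N^d$ *stable* if $\sum_xF(x)\prod_i j_m(x_i)z_i^{x_i}$ is stable for all $m\ge1$. For arrays of finite support, this means that the generating polynomial is stable. Pointwise limits of stable arrays are stable.

A nonnegative matrix $Q$ with bounded row sums *preserves stability* if $FQ$ is stable for every nonnegative summable stable $F$. Here $F$ may have further coordinates on which $Q$ does not act.

2.2. *Gates.* A *gate* is a substochastic matrix $g$ which acts on one or two sites. It is *stable* if, for all $m\ge1$, the coefficients of

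$$g_m(w,z)=\sum_{k\le m}\sum_{k'}g(k,k')\prod_i\binom m{k_i}w_i^{m-k_i}z_i^{k_i'} \tag{3}$$

form a stable array. Inserting the factors $j_m(k_i')$ in (3) then gives a stable polynomial $\tilde g_m$, by (S4) and (S1).

A stable gate preserves stability. To see this, multiply $F$ and the outputs of $g$ by $j_m$, apply (S2), and let $m\to\infty$. The following gates are stable, as the indicated form of (3) shows.

- *Migration* of each individual from site 1 to site 2 with probability $p$: $(w_1+(1-p)z_1+pz_2)^m(w_2+z_2)^m$.
- *Death* of each individual with probability $\delta$: $(w+\delta+(1-\delta)z)^m$.
- *Poisson immigration* with mean $\lambda$: $(w+z)^me^{\lambda(z-1)}$.
- *Multiplication by a likelihood* which is a multiplier sequence: $\sum_k\binom mk b(k)w^{m-k}z^k$.

For gates on binary sites, extended by zero, it suffices to consider $m=1$. Other values of $m$ only rescale $w$ and add a monomial factor.

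- A *flip* from 0 to 1 with probability $\alpha$, and from 1 to 0 with probability $\beta$, is stable if $\alpha+\beta\le1$, by (S5).
- An *exchange* of the values at two sites with probability $p$ is stable, by the partial symmetrization theorem of [5].

2.3. *Two classes of models.* In the **population model**, each individual at site $i$ moves at time $t$ to site $j$ with probability $p_t(i,j)$, or dies with probability $\delta_t(i)=1-\sum_jp_t(i,j)$. Then a Poisson number of immigrants with mean $\lambda_t(j)$ arrives at $j$. All these events are independent, and the matrices $p_t$ are arbitrary. With $d$ auxiliary sites to receive the migrants, one step is a product of $O(d^2)$ stable gates.

The likelihoods are required to be multiplier sequences. By (S4) this holds if, given the count $k$, the observation is Poisson with mean $rk+\mu$, or Gaussian with mean $rk+\mu$ and fixed variance, where $r,\mu\ge0$. It also holds for a binomial $(k,r)$ count plus Poisson $(\mu)$ false detections, because then

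$$\sum_k b(k)z^k/k!=e^{(1-r)z-\mu}(rz+\mu)^y/y!.$$

Exact counts and missing observations are special cases.

In the **exclusion model**, the sites are binary. At time $t$ they first flip independently, with probabilities satisfying $\alpha_{t,i}+\beta_{t,i}\le1$. Then a prescribed sequence of at most $n_0$ exchange gates is applied. The pairs, the exchange probabilities and the likelihoods are arbitrary.

## 3. Algorithms for a finite horizon.

3.1. *An accept–reject method for transversals.* Consider $2n$ elements arranged in $n$ pairs, and a nonnegative stable array $G$ on their subsets. A *transversal* contains one element of each pair. We want to sample transversals with probabilities proportional to $G$.

Let $Z_+$ and $Z_-$ be the total weights of the transversals containing the first and the second element of pair 1. Let $\mu_+$ and $\mu_-$ be the corresponding weighted means of a function $f$ on subsets. For $k\ge2$, let $C_k$ be the total weight of the sets with two elements from pair 1, none from pair $k$ and one from each other pair. Writing $A+p$ for $A\cup\{p\}$, we put

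$$\mathcal E(f)=\sum_A\min_\zeta\sum_{p\notin A}G(A+p)(f(A+p)-\zeta)^2,$$

where $A$ runs over the transversals of the pairs $2,\dots,n$. The next lemma and its proof are taken from [18], Section 4, where they appear in dual form for matroid weights.

LEMMA 1. *If $Z_+Z_->0$, then*

$$(\mu_+-\mu_-)^2\le\frac{Z_++Z_-+2\sum_{k\ge2}C_k}{Z_+Z_-}\,\mathcal E(f).$$

PROOF. We may assume $G>0$: substitute $(z+\eta)/(1+\eta z)$ for every variable, and let $\eta\downarrow0$ at the end.

For a subset $A$ of the first $r$ pairs, let $Z_r(A)=\sum_SG(A\cup S)$, summed over the transversals $S$ of the later pairs. For $k>r$, define $Z_r^k(A)$ in the same way with pair $k$ left empty.

For each transversal $A$ of the pairs $2,\dots,r$ we construct numbers $u_A(p)$, indexed by the elements $p\notin A$ of the first $r$ pairs, such that

$$\sum_pu_A(p)Z_r(A+p)=0\quad\text{for every }A, \tag{4}$$

$$\sum_{A,p}u_A(p)\sum_S(Gf)((A+p)\cup S)=\mu_+-\mu_-, \tag{5}$$

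$$\sum_A\sum_{p\ne q}u_A(p)u_A(q)Z_r^k(A+p+q)=-\frac{2C_k}{Z_+Z_-}\quad(k>r), \tag{6}$$

$$\sum_{A,p}u_A(p)^2Z_r(A+p)\le\frac{Z_++Z_-+2\sum_{k=2}^rC_k}{Z_+Z_-}. \tag{7}$$

For $r=1$ we take the values $1/Z_+$ and $-1/Z_-$. For the induction step, let pair $r+1$ be $\{i,j\}$, and put

$$R=Z_{r+1}(A+i+j),\qquad D=\sum_pu_A(p)Z_{r+1}(A+p+i).$$

By (4), the same sum with $j$ in place of $i$ equals $-D$. Both $u_{A+i}$ and $u_{A+j}$ keep the values of $u_A$, and we set

$$u_{A+i}(j)=-D/R,\qquad u_{A+j}(i)=D/R.$$

Then (4) persists. In (5) and (6) the old terms split into two parts and the new terms cancel. The left side of (7) increases by $\sum_A2D^2/R$.

Consider the matrix $H(p,q)=Z_{r+1}(A+p+q)$ with zero diagonal, indexed by the old elements $p$ together with $i,j$. It consists of the quadratic coefficients of a stable polynomial. This polynomial is obtained by differentiating in the variables of $A$, applying $\partial_z+\partial_w$ to each later pair, and setting all these variables to zero.

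Put $v=e_i+e_j$ and $u=u_A+(D/R)(e_i-e_j)$. Then $v^THv=2R>0$ and $u^THv=0$, so (S5) gives

$$0\ge u^THu=u_A^THu_A+2D^2/R.$$

Summing over $A$ and using (6) with $k=r+1$ proves (7).

For $r=n$, (4) allows us to subtract from $f$ in (5) any constant depending on $A$. The Cauchy–Schwarz inequality and (7) complete the proof. □

LEMMA 2. *Let $G\neq0$ and $G'>0$ be nonnegative stable arrays on $\{0,1\}^n$. Assume that changing one coordinate multiplies $G'$ by at most $\Lambda$. Consider the Metropolis chain for $\pi=GG'/Z$ which stays put with probability $1/2$, and otherwise proposes to flip the coordinates in $\{i,j\}$, with $i,j$ independent and uniform. Its spectral gap is at least $1/(16n^5\Lambda^4)$.*

PROOF. The array $W(x,1-x')=G(x)G'(x')$ is stable. Pair the $i$th coordinates of its two arguments, so that transversals correspond to $x=x'$. We extend a function $f(x)$ by ignoring $x'$.

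Decompose $\operatorname{Var}_\pi f$ by revealing the coordinates in order. The term for coordinate $s$ and given earlier coordinates is

$$\frac{Z_+Z_-}{Z(Z_++Z_-)}(\mu_+-\mu_-)^2,$$

in the notation of Lemma 1 for $W$ with the earlier pairs fixed. Replacing $x'$ by $x$ shows that $C_k\le\Lambda^2(Z_++Z_-)$. Hence this term is at most $2n\Lambda^2\mathcal E(f)/Z$.

In $\mathcal E(f)$, take for $\zeta$ the value of $f$ at the heaviest set $A+p^*$. If $x$ and $x^*$ are the first arguments of $A+p$ and $A+p^*$, then

$$W(A+p)\le\Lambda^2Z\min(\pi(x),\pi(x^*)).$$

Each of $x,x^*$ equals the first argument of $A$, possibly plus a unit vector. Thus, for given $s$, a pair $x\ne x^*$ determines $A$ and the earlier coordinates through $\min(x,x^*)$. It arises from at most $2n$ elements $p$. Summing over $s$, we obtain

$$\operatorname{Var}_\pi f\le4n^3\Lambda^4\sum\min(\pi(x),\pi(x^*))(f(x)-f(x^*))^2,$$

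where the sum is over ordered pairs differing in one or two coordinates. This sum is at most $4n^2$ times the Dirichlet form. □

The next step relaxes the constraints and tunes external fields, which is the strategy of [7].

LEMMA 3. *Let $0\le G\le1$ be a stable array on $n$ pairs which can be evaluated. Assume that the transversals have total weight $Z\ge e^{-L}$, and that a set $S_0$ with $G(S_0)\ge e^{-L}$ is known. Then a transversal can be sampled with total variation error $\varepsilon$ at a cost polynomial in $n,L,\log(1/\varepsilon)$. At a cost polynomial in $n,L,1/\varepsilon$, one can estimate $Z$ within relative error $\varepsilon$ with probability at least $3/4$.*

PROOF. Put $\tau=1/(16n)$. Let $G'(S)$ contain a factor $\tau$ for each pair that is empty or full in $S$. For positive numbers $r_e$, one for each pair $e$, put

$$G_r(S)=G(S)\prod_er_e^{|S\cap e|-1},\qquad \pi_r=G_rG'/Z_r.$$

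The arrays $G_r$ and $G'$ are stable, so Lemma 2 applies with $2n$ coordinates and $\Lambda=1/\tau$. Transversals keep their weights, so $Z_r\ge Z$.

Let $p_0(e)$ and $p_2(e)$ be the probabilities under $\pi_r$ that $e$ is empty and full. Sum $G_r$ over the other pairs against their factors in $G'$. This is a contraction by operators $\partial_z+\partial_w$ as above, so the resulting bivariate polynomial is stable. By (S5),

$$p_0(e)p_2(e)\le\tau^2/4.$$

Start with all $r_e=1$, so that $Z_r\le4^n$, and estimate all $p_0(e),p_2(e)$ within $\tau$. If some estimate is at least $3\tau$, choose one such, and double $r_e$ in the case of $p_0(e)$ or halve it in the case of $p_2(e)$. The true probability $p$ is at least $2\tau$, so $Z_r$ is multiplied by at most

$$1-p/2+\tau^2/(4p)\le1-\tau/2.$$

There can thus be at most $J=2(L+2n)/\tau$ such rounds. When none is possible, $\pi_r$ gives the transversals probability at least $1-8n\tau=1/2$. We then sample from $\pi_r$ and accept the first transversal.

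In all rounds $\pi_r(S_0)\ge e^{-L}2^{-J}(\tau/4)^n$, so the chain started at $S_0$ mixes in polynomial time. The estimates are controlled by Hoeffding's inequality. Capping the numbers of rounds and of rejections gives the first claim.

For $Z$ we use the standard product estimator [14]. We fix the pairs one after the other at their more frequently sampled value, and divide the weight of the final transversal by the product of the estimated conditional probabilities. With high probability these probabilities exceed $1/3$, and the samples provide starting sets whose negative log weights are polynomially bounded. Hence the first claim applies at each stage. □

3.2. *Smoothing and likelihood.* Put $p(y_{1:T})=(Q_1\cdots Q_T1)(x_0)$. Proposing paths from the prior takes $1/p(y_{1:T})$ trials on average. In the following theorem only the logarithm of this number enters.

THEOREM 1. *Let $Q_1\cdots Q_T$ be a product of $n$ stable gates, and let $p(y_{1:T})\ge e^{-L}$. Assume that, given $y_{1:T}$, the largest count occurring at any stage has expectation at most $B$, where $B\ge1$. At a cost polynomial in $d,n,B,L,1/\varepsilon$ one can sample $X_{1:T}$ given $y_{1:T}$ with total variation error $\varepsilon$. At such a cost one can also estimate $p(y_{1:T})$ within relative error $\varepsilon$ with probability at least $3/4$.*

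*In the population model one may take $B=1+|x_0|+L+2\sum_{t,j}\lambda_t(j)$. In the exclusion model $B=1$, and the cost of sampling is polynomial in $\log(1/\varepsilon)$.*

PROOF. Multiply the weight of each path by the product $\Phi$ of the factors $j_m(k)$, one for each of the at most $2n$ gate outputs $k$. If $K$ is the largest count, then

$$1-\Phi\le\min(1,nK^2/m)\le K\sqrt{n/m}.$$

For $m\ge 16nB^2/\varepsilon^2$, this changes the smoothing distribution by at most $\varepsilon/4$, and the likelihood by a factor in $[1-\varepsilon/4,1]$. For binary sites, $m=1$ causes no change.

Now form the product, in separate variables, of the polynomials $\tilde g_m$ of all gates, of $z^{x_0(i)}$ for each initial count, and of $(1+w)^m$ for each final count. Each count along the path is produced by one variable $z$ and consumed by one variable $w$. Polarize both into $m$ variables, and pair these in order. By (S3) we obtain a stable array $G$, with $0\le G\le1$.

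A transversal which selects $k$ copies of $z$ selects $m-k$ copies of $w$. There are $\binom mk$ such choices, which cancels the divisor from the polarization of $z$. The divisor for $w$ cancels the binomial coefficient in (3) or in $(1+w)^m$. Hence the transversals with given counts have exactly the modified weight of that path.

We find a set $S_0$ of maximal weight by maximizing each factor separately. Its weight is at least the average weight of a transversal. Lemma 3 now applies, with $L$ increased by a polynomial.

In the population model $K\le|x_0|+U$, where $U$ is the total number of immigrants. The posterior has density at most $e^L$ with respect to the prior. By Jensen's inequality,

$$\mathbf E[U\mid y_{1:T}]\le L+\log\mathbf E[e^U]\le L+2\sum_{t,j}\lambda_t(j).\qquad\square$$

Suppose that $x_0=(1,\dots,1)$, there is no immigration, and $X_1=x_0$ is observed exactly. Then the likelihood is the permanent of $p_1$. So exact evaluation is #P-hard already for $T=1$, and this special case of Theorem 1 is the theorem of Jerrum, Sinclair and Vigoda [13].

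3.3. *Branching.* Stability cannot simply be dropped. Take as sites the vertices $V$ and the edges $E$ of a 3-regular graph, and start with one individual on each vertex. With probability $1/2$ an individual dies, and otherwise it is replaced by one individual on each incident edge. Immigration has mean $1/2$, and we observe that every edge has count one. Then

$$p(y_1)=2^{-|V|-|E|}e^{-|E|/2}\sum_{I\text{ independent}}8^{|I|}.$$

On 3-regular graphs, such a sum with a base greater than 4 has no fully polynomial randomized approximation unless NP = RP [23].

## 4. Forgetting and time-uniform results.

4.1. *Adding one individual.* For nonnegative summable arrays $F$ and $G\ne0$, we write $F\succ G$ if the array with generating function $F(z)+uG(z)$ is stable. The point masses at $x+e_i$ and at $x$ are related in this way, since $z^x(z_i+u)$ is stable. If $Q$ preserves stability and $GQ\ne0$, then $F\succ G$ implies $FQ\succ GQ$.

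The decisive point is that the relation also survives the removal of a common part.

LEMMA 4. *Let $F\succ G$ be arrays on $\mathbb N^d$ or $\{0,1\}^d$. Put $\rho=F1/G1$, and let $0<c\le1\le C$.*

(i) *If $F-\nu G\ge0$, then $F-\nu G\succ G$. If also $\nu'>\nu$ and $\nu'G-F$ is nonnegative and nonzero, then $F-\nu G\succ\nu'G-F$.*

(ii) *Let $\psi\ge0$ be bounded. If $\psi(x+e_i)\ge c\,\psi(x)$ for all neighboring states $x,x+e_i$, then $F\psi\ge c\rho\,G\psi$. If $\psi(x+e_i)\le C\psi(x)$ for all such states, then $F\psi\le C\rho\,G\psi$.*

PROOF. Multiplication by the factors $j_m$ is linear, so for (i) we may work with polynomials. The first claim follows from the substitution $u\to u-\nu$. The second follows from $u\to(\nu'u-\nu)/(1-u)$, which has determinant $\nu'-\nu>0$.

For (ii) we may assume $F\ne0$. Multiply by $j_m$, polarize, apply (S6) and return to counts. This couples the normalized truncations of $F$ and $G$ so that $X=X'$ or $X=X'+e_i$ for some $i$. The inequalities follow for the truncations, and then for $F$ and $G$ by dominated convergence. □

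For later use we allow the state space to vary. Let each of $\mathcal X_0,\dots,\mathcal X_k$ be a power of $\mathbb N$ or of $\{0,1\}$, and let $Q_r$ be a matrix from $\mathcal X_{r-1}$ to $\mathcal X_r$. Given a bounded $h_k\ge0$, put $h_{r-1}=Q_rh_r$ and

$$f^x(x')=(Q_1\cdots Q_k)(x,x')\,h_k(x')/h_0(x).$$

In filtering, $h_k=1$ and $h_r$ is the likelihood of the later observations. Our substitute for (1) is that, for all $r$ and all neighboring states,

$$Q_r(x+e_i,\cdot)\ge c\,Q_r(x,\cdot),\qquad h_{r-1}(x+e_i)\le C\,h_{r-1}(x), \tag{8}$$

with $0<c\le1\le C$. It is implied by

$$c\,Q_r(x,\cdot)\le Q_r(x+e_i,\cdot)\le C\,Q_r(x,\cdot). \tag{9}$$

If $a_t$ satisfies (9), so does $Q_t$, whatever the likelihood is.

THEOREM 2. *Assume that $Q_1,\dots,Q_k$ preserve stability and that $h_0(x)>0$. Put $\gamma=c/C$. Under* (8),

$$\|f^{x+e_i}-f^x\|\le(1-\gamma)^k.$$

*Under* (9) *we have in addition*

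$$\|f^{x+e_i}-f^x\|\le\log(1/\gamma)\,\theta^{k-1},\qquad\theta=\frac{1-\sqrt\gamma}{1+\sqrt\gamma}.$$

PROOF. Let $F_0$ and $G_0$ be the point masses at $x+e_i$ and $x$. Put $G_r=G_{r-1}Q_r$, which is nonzero because $G_rh_r=h_0(x)$. Define

$$\nu_r=c\,\frac{F_{r-1}1}{G_{r-1}1},\qquad F_r=F_{r-1}Q_r-\nu_rG_r.$$

Suppose that $F_{r-1}\succ G_{r-1}$. Lemma 4(ii), applied to each column of $Q_r$, shows that $F_r\ge0$. Lemma 4(i) then gives $F_r\succ G_r$, so this relation holds for all $r$.

Next we apply Lemma 4(ii) to $h_{r-1}$. It gives $\gamma F_{r-1}h_{r-1}\le\nu_rG_{r-1}h_{r-1}$, and therefore

$$F_rh_r=F_{r-1}h_{r-1}-\nu_rG_{r-1}h_{r-1}\le(1-\gamma)F_{r-1}h_{r-1}.$$

By construction, $F_0Q_1\cdots Q_k=F_k+(\sum_r\nu_r)G_k$. Hence $f^{x+e_i}$ is a nonnegative multiple of $f^x$ plus a nonnegative remainder. The remainder has mass $F_kh_k/F_0h_0\le(1-\gamma)^k$, which proves the first bound.

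For the second bound, put instead $F_r=F_0Q_1\cdots Q_r$. For $r\ge1$, let $\nu$ and $\nu'$ be the infimum and the supremum of $F_r/G_r$ on the common support, and put $H_r=\log(\nu'/\nu)$. By (9), $H_1\le\log(1/\gamma)$. If $H_r=0$, then $H_{r+1}=0$. Otherwise put

$$U=(F_r-\nu G_r)Q_{r+1},\qquad V=(\nu'G_r-F_r)Q_{r+1}.$$

Both parts of Lemma 4 together give $s_1V\le U\le s_2V$, with positive constants satisfying $s_1/s_2=\gamma$. Since $F_{r+1}/G_{r+1}=(\nu'U+\nu V)/(U+V)$,

$$H_{r+1}\le\log\frac{(e^{H_r}s_2+1)(s_1+1)}{(e^{H_r}s_1+1)(s_2+1)}.$$

The right side vanishes at $H_r=0$. Its derivative with respect to $H_r$ is

$$\frac{e^{H_r}s_2}{e^{H_r}s_2+1}-\frac{e^{H_r}s_1}{e^{H_r}s_1+1}\le\frac{\sqrt{s_2}-\sqrt{s_1}}{\sqrt{s_2}+\sqrt{s_1}}=\theta.$$

Thus $H_{r+1}\le\theta H_r$. Finally $f^{x+e_i}\ge e^{-H_k}f^x$, so the distance is at most $H_k$. □

The last computation is that of Birkhoff [3], whose contraction theorem was applied to filters in [1, 16]. There the rate is governed by the image of the whole positive cone. Lemma 4 lets us work in the plane spanned by $F_r$ and $G_r$, whose extreme nonnegative rays still differ by at most one individual.

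4.2. *Time-uniform filters.* From now on $\max_kb_{t,i}(k)=1$. In the exclusion model we assume

$$\kappa\le\alpha_{t,i},\beta_{t,i}\le1/2 \tag{10}$$

for some $\kappa>0$. Since the flips come first, (9) holds with $c=\kappa$ and $C=1/\kappa$. Since exchanges are doubly stochastic, $a_t\ge\kappa^d$. We join any state to the empty state $0$ by at most $d$ single changes. Then (2) and Theorem 2 give

$$\|f_{t|t}-f_t^{t-k,0}\|\le2d\log(1/\kappa)\,e^{-2\kappa(k-1)}. \tag{11}$$

This holds for all graphs, exchange probabilities and observations.

In the population model we assume, with $\delta,\lambda>0$ and an integer $M\ge1$,

$$\delta_t(i)\ge\delta,\qquad\lambda\le\lambda_t(j)\le\bar\lambda,\qquad b_{t,j}(k+1)\le b_{t,j}(k)\ \text{ for }k\ge M. \tag{12}$$

For the observations of Section 2.3 with $r>0$, the last condition holds as soon as $M\ge y/r$ for all observed values $y$. It only bounds the counts which the data suggest at single sites.

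LEMMA 5. *Under* (12), *condition* (8) *holds with $c=\delta$ and $C=1+M/(\delta\lambda)$. Moreover, for $s\le t$,*

$$\mathbf E[\,|X_s|\mid y_{1:t}]\le B_0:=|x_0|+d(M+\bar\lambda C)/\gamma.$$

PROOF. The first inequality in (8) holds because the additional individual may die. For the second we use backward induction from $h_t=1$.

Let $X\sim a_{r+1}(x,\cdot)$, let $U_j$ be the number of immigrants at $j$, and write $\lambda_j$ for its mean. Put $\varphi=b_{r+1}h_{r+1}$, so that $h_r(x)=\mathbf E\varphi(X)$. This is positive, because every state can be reached in one step. For every $\psi\ge0$ we have the Poisson identity

$$\lambda_j\mathbf E\psi(X+e_j)=\mathbf E[U_j\psi(X)].$$

We use it on the event $X_j<M$. On the complement, $\varphi(X+e_j)\le C\varphi(X)$ by (12) and the induction hypothesis. Hence

$$\mathbf E\varphi(X+e_j)\le(M/\lambda_j+C)\,h_r(x). \tag{13}$$

Conditioning on the fate of the additional individual, whose death probability is some $\delta'\ge\delta$, we obtain

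$$h_r(x+e_i)\le[\delta'+(1-\delta')(M/\lambda+C)]\,h_r(x)\le Ch_r(x).$$

Now condition on $X_r=x$ and $y_{1:t}$. A given individual at $i$ dies in the next step with probability $\delta' h_r(x-e_i)/h_r(x)\ge\gamma$. By the Poisson identity and (13), the expected number of immigrants at $j$ is at most $M+\bar\lambda C$. Thus the conditional expectation of $|X_{r+1}|$ is at most $(1-\gamma)|x|+d(M+\bar\lambda C)$. Iteration gives the claim. □

In the same way as (11), we obtain for the population model

$$\|f_{t|t}-f_t^{t-k,0}\|\le B_0(1-\gamma)^k,\qquad\gamma=\frac{\delta^2\lambda}{\delta\lambda+M}. \tag{14}$$

The rate depends neither on $d$ nor on the migration matrices.

THEOREM 3. *Consider the exclusion model under* (10) *or the population model under* (12), *and let $0<\varepsilon<1/2$. There is an algorithm which, at every time $t$, returns a state whose law is within total variation distance $\varepsilon$ of $f_{t|t}$. It uses only the last $k$ observations. Uniformly in $t$ and in the observations, the following bounds hold.*

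(i) *In the exclusion model, $k=O(\kappa^{-1}\log(d/(\kappa\varepsilon)))$, and the cost per step is polynomial in $d,n_0,1/\kappa,\log(1/\varepsilon)$.*

(ii) *In the population model, $k=\lceil\gamma^{-1}\log(2B_0/\varepsilon)\rceil$, and the cost per step is polynomial in $d,|x_0|,M,1/\delta,1/\lambda,\bar\lambda,1/\varepsilon$.*

PROOF. Choose $k$ so that (11) or (14) is at most $\varepsilon/2$. We sample from $f_t^{t-k,0}$ with error $\varepsilon/2$ by Theorem 1. For $t\le k$ we start instead from $x_0$ at time $0$. It remains to bound $L$ for these windows.

Consider a path which maximizes every $b_{r,i}$ in the window. In the exclusion model it has prior probability at least $\kappa^{kd}$, so we may take $L=kd\log(1/\kappa)$.

In the population model we can choose its counts to be at most $M$. The path is realized if at each step all individuals die and the required numbers immigrate. Hence we may take

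$$L=|x_0|\log\frac1\delta+kd\Big(\bar\lambda+M\log\frac M{\delta\min(1,\lambda)}\Big).\qquad\square$$

Independent runs give unweighted particles $x_{1,t},\dots,x_{N,t}$. For every function $|\psi|\le1$ of the whole state, Hoeffding's inequality yields

$$\mathbf P\Big[\Big|\frac1N\sum_{j=1}^N\psi(x_{j,t})-f_{t|t}\psi\Big|>2\varepsilon+u\Big]\le2e^{-Nu^2/2}.$$

The required number of particles thus depends neither on $t$ nor on $d$.

4.3. *Lattice models with reactions.* We now show that exact stability is not needed on a lattice. Let the sites be $d$ points of $\mathbb Z^q$, two of them being neighbors if their distance in the maximum norm is at most one. The *reference model* is an exclusion model with (10) in which, at each time, the exchanged pairs are disjoint pairs of neighbors. We write $\xi_t$ for the configuration between the flips and the exchanges.

In an *$\eta$-perturbation*, the probabilities of flipping and of not flipping a site are multiplied by factors in $[e^{-\eta},e^\eta]$. These may depend in any way on $X_{t-1}$ at the site and its neighbors. The probabilities of exchanging and of not exchanging a pair are multiplied by such factors too, depending on $\xi_t$ on that pair. This allows weak infection, competition or drift, while the stirring and the observations may be arbitrarily strong.

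THEOREM 4. *There are $\eta>0$ and $A<\infty$, depending only on $q$ and $\kappa$, such that the following holds for every $\eta$-perturbation, all observations, all $t$ and all $0<\varepsilon<1/2$. One can sample from $f_{t|t}$ with total variation error $\varepsilon$ at a cost of at most $Ad\log^2(d/\varepsilon)$, using at most the last $A\log(d/\varepsilon)$ observations.*

PROOF. Consider the times $s+1,\dots,t$, where $s=\max(t-k,0)$, and condition on $X_s$.

*Cells.* A *cell* at time $r$ is one of the prescribed pairs, or a site in no pair. Its position is $(r,i)\in\mathbb Z^{q+1}$, where $i$ is its first site. Its value is the restriction of $(\xi_r,X_r)$. Its weight is the reference probability of this transition times the likelihood, and only values of positive weight are allowed. The sites of $X_s$ are regarded as frozen cells.

The smoothing distribution is proportional to the product of the cell weights, the perturbation factors and the *links*. The links are the reference probabilities of going from $X_{r-1}(i)$ to $\xi_r(i)$. They lie in $[\kappa,1]$, so every combination of allowed values has positive probability. Any two cells in one factor are at distance at most 4. Each cell occurs in at most $N_q$ factors, where $N_q$ depends only on $q$.

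*The influence of one cell.* Let $\mathcal B$ consist of the unfrozen cells in a cube with $R^{q+1}$ lattice points. Take two configurations outside $\mathcal B$ which differ at one cell $v$. Put

$$\ell=\lceil\kappa^{-2}\log(8R^{q+1})\rceil,\qquad D=(8\ell+1)^{q+1}+1.$$

We claim that, if $\eta$ is small enough in terms of $R$ and $q$, the two conditional laws in $\mathcal B$ can be coupled with at most $D$ differing cells on average.

Consider first the reference model. The cell $v$ acts through at most four links, and we change their outer ends one at a time. Let shell $r$ consist of the cells of $\mathcal B$ at a distance in $(4r-4,4r]$ from $v$. Let $\mathcal X_0$ describe the changed bit, and let $\mathcal X_r$ describe the ends in shell $r$ of the links leading to shell $r+1$. An end which is a value of $\xi$ is coded by $1-\xi$.

Let $Q_r(x,x')$ be the total weight of shell $r$, given $x\in\mathcal X_{r-1}$ and $x'\in\mathcal X_r$. It includes all links touching this shell, except those leading to shell $r+1$. Let $h_\ell$ be the total weight of the remaining factors.

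By Section 2.2, cell weights are stable in $(1-\xi,X)$ and links are stable in $(1-X,\xi)$. Applying $Q_r$ therefore means multiplying by stable polynomials, fixing some variables, and contracting pairs of variables with $\partial_z+\partial_w$ at zero. By (S1), $Q_r$ preserves stability. Each coordinate of $x$ enters $Q_r$ through a single link, so (9) holds with $\gamma=\kappa^2$.

The cells beyond shell $\ell$ depend on the changed bit only through the bits in $\mathcal X_\ell$. By Theorem 2, the four changes together alter their joint law by at most

$$4(1-\kappa^2)^\ell\le R^{-(q+1)}/2.$$

The perturbation alters each of the two laws by at most $2\eta N_qR^{q+1}$, and we choose $\eta$ so that this is at most $R^{-(q+1)}/4$. A maximal coupling of the cells beyond shell $\ell$ now proves the claim.

*The algorithm.* The rest is the usual passage from spatial to temporal mixing; compare [12]. Since $D=O(\log^{q+1}R)$, we can fix $R$, and then $\eta$, with

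$$4D\big((R+8)^{q+1}-R^{q+1}\big)\le R^{q+1}. \tag{15}$$

One update chooses uniformly among the $N_c\le kdR^{q+1}$ cubes which contain an unfrozen cell, and redraws the unfrozen cells in it from their conditional law. Its cost depends only on $q$ and $\kappa$.

Give a disagreement at time $r$ the size $\omega^{t-r}$, where $\omega=2^{-1/(R+4)}$. Suppose that two configurations differ only at $v$. If $v$ is unfrozen, then $R^{q+1}$ cubes remove the disagreement. At most $(R+8)^{q+1}-R^{q+1}$ cubes create new ones, each with an expected total size of at most $2D$ times that of $v$.

Let $\Delta_n$ be the expected total size of the unfrozen disagreements after $n$ updates, and put $\rho=R^{q+1}/(2N_c)\ge1/(2kd)$. By (15) and path coupling [6], two chains with arbitrary frozen values can be coupled so that

$$\Delta_{n+1}\le(1-\rho)\Delta_n+\rho\,d\,\omega^k.$$

For $s=0$ both chains use $x_0$, and the last term is not needed. Hence

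$$\Delta_n\le kd\,e^{-n/(2kd)}+d\,\omega^k.$$

Let the first chain be the algorithm, and let the second be stationary given $X_s=x$. Disagreements at time $t$ have size one, so the output of the algorithm is within $\Delta_n$ of $f_t^{s,x}$. The bound is uniform in $x$, so by (2) it holds for $f_{t|t}$ too. It is at most $\varepsilon$ for some $k=O(\log(d/\varepsilon))$ and $n=O(d\log^2(d/\varepsilon))$. □

The starting configuration in this proof is arbitrary, and so is the frozen state when $s>0$. The filter can therefore be run recursively. A particle is a path segment which is extended by one step, shortened at the other end and then updated. No weights or resampling are needed.

4.4. *Frequent observations.* Künsch [15], Section 4.4, points out that bounds based on (1) deteriorate when the time $\Delta$ between observations tends to zero. Consider the exclusion model with flip probabilities $\alpha\Delta$ and $\beta\Delta$. For small $\Delta$, condition (9) holds with

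$$c=\frac{\beta\Delta}{1-\alpha\Delta},\qquad C=\frac{1-\beta\Delta}{\alpha\Delta}.$$

In the second bound of Theorem 2 the prefactor is then of order $\log(1/\Delta)$, and

$$\theta^{1/\Delta}\longrightarrow e^{-2\sqrt{\alpha\beta}}\qquad(\Delta\to0).$$

The exponent $2\sqrt{\alpha\beta}$ is the one known for a single two-state chain [1]. It thus remains valid for any number of sites, any stirring and any site-wise observations.
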